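\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\GG{\mathbb G}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\T{\mathcal T}
\def\X{\mathbf X}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\huge A Gin\'e--Zinn Theorem Without a Limit}

\bigskip

\noindent
The bootstrap can approximate the law of an empirical process that does not converge. We give necessary and sufficient conditions for this, for an arbitrary countable class of functions with a square integrable envelope. Efron's bootstrap is consistent if and only if the Brownian bridges associated with two independent empirical measures are asymptotically equal in law. In that case all standard multiplier bootstraps are consistent as well, and the empirical process is asymptotically Gaussian, although it need not be bounded in probability. In contrast with the real-valued case, asymptotic Gaussianity alone is not sufficient. We also show that a class is Donsker exactly when it is pregaussian and its bootstrap is consistent. As applications, the empirical process behind the total variation distance on the integers can be bootstrapped if and only if the ordered probabilities satisfy $j^2p_j\to0$, and the one behind the Wasserstein distance on the line can be bootstrapped whenever the variance is finite.

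\medskip
\noindent{\it AMS 2020 subject classifications:} Primary 60F17, 62G09; secondary 60B12.

\noindent{\it Keywords:} Bootstrap, Donsker class, empirical process, Gaussian approximation, Skorokhod embedding.

\section{Introduction}

This paper characterizes the classes of functions $\F$ for which the bootstrap estimates the law of the empirical process
\begin{equation}
\GG_n(f)=\sqrt n\,(\PP_n-P)f,\qquad f\in\F .
\end{equation}
Here $\PP_n$ is the empirical measure of independent observations $X_1,\ldots,X_n$ with law $P$. Efron's (1979) bootstrap draws $n$ points from $\PP_n$, forms their empirical measure $\PP_n^*$, and estimates the law of $\GG_n$ by the conditional law of $\GG_n^*=\sqrt n(\PP_n^*-\PP_n)$. The method works if
\begin{equation}\label{goal}
\EE\Big[\sup_h\big|\EE^*[h(\GG_n^*)]-\EE[h(\GG_n)]\big|\Big]\to0,
\end{equation}
where $\EE^*$ denotes expectation given the data and $h$ ranges over bounded Lipschitz functionals on $\ell^\infty(\F)$.

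Gin\'e and Zinn (1990) proved that $\GG_n^*$ converges conditionally to a tight Gaussian process if and only if $\F$ is a Donsker class. There are parallel results for other resampling schemes; see Ledoux and Talagrand (1988), Pr{\ae}stgaard and Wellner (1993) and, for resampling from generative models, Lin and Han (2026). All of them concern convergence to a limit, which is more than (\ref{goal}) asks for. Bickel and Freedman (1983) and Radulovi\'c (1998) discovered that the bootstrap can succeed where the central limit theorem fails. Sufficient conditions for bootstrap approximations that do not pass through a limit are given, for classes with controlled entropy, by Radulovi\'c (2012), Chernozhukov et al.\ (2016) and Cattaneo et al.\ (2026). General frameworks for consistency without a fixed limit are developed by Palm and Nagler (2025) and Kojevnikov (2026). For real-valued linear statistics there is a complete answer: Mammen (1992) showed that the bootstrap works if and only if the normal approximation does. We know of no necessary and sufficient condition for (\ref{goal}) for a general class $\F$.

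Theorem \ref{main} in Section 2 supplies one. Write $\GG_\mu$ for the Brownian bridge associated with a probability measure $\mu$, and $\PP_n'$ for the empirical measure of a second, independent sample. Then (\ref{goal}) holds if and only if the laws of the two Gaussian processes
\[
\GG_{\PP_n}\qquad\text{and}\qquad\GG_{\PP_n'}
\]
approach each other. In particular, Efron's bootstrap cannot succeed by reproducing non-Gaussian features of $\GG_n$.

The difficulty is that $\EE\sup_f|\GG_n(f)|$ may tend to infinity. A multiplier inequality, which loses a constant factor, is then of no use. The same goes for any approximation of the resampling weights that is accurate only to a fixed precision. We therefore convert one kind of weight into another \emph{exactly}, by running a stopped random walk at each observation. Every step of the walk can be replaced by a term that is independent of the data. A cancellation lemma then removes the auxiliary terms created along the way.

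Section 3 shows that the Donsker property is the conjunction of (\ref{goal}) and pregaussianity (Theorem \ref{donsker}). Section 4 treats the total variation and Wasserstein distances, and shows that Mammen's equivalence fails in infinite dimensions. Section 5 contains the proofs, and the appendix states the classical results that we use.

\section{Consistency without a limit}

{\sc Notations.} Let $\X=(X_1,X_2,\ldots)$ be the data and $\X'$ an independent copy. For $x\in\ell^\infty(\F)$ put $\|x\|=\sup_{f\in\F}|x(f)|$. For two laws on $\ell^\infty(\F)$, set
\[
W(\mu,\nu)=\sup_h\Big|\int h\,d\mu-\int h\,d\nu\Big|,
\]
where $h$ ranges over the functionals that depend on finitely many coordinates and satisfy $|h(x)-h(y)|\le\|x-y\|$. The bounded Lipschitz distance $d(\mu,\nu)$ is defined in the same way, with the extra requirement $|h|\le1$. It is the distance meant in (\ref{goal}). We write $\L(U)$ for the law of $U$, and $W(U,V)$ for $W(\L(U),\L(V))$.

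Besides $\GG_n^*$ we consider the multiplier bootstrap
\begin{equation}
\GG_n^Q=\frac1{\sqrt n}\sum_{i=1}^nw_i(\delta_{X_i}-\PP_n),
\end{equation}
where the $w_i$ are independent with law $Q$, and independent of the data. We denote the Rademacher law by $R=(\delta_{-1}+\delta_1)/2$. The bridge $\GG_\mu$ is the centered Gaussian process with covariance $\mu(fg)-\mu(f)\mu(g)$. For $Q=N(0,1)$, the conditional law of $\GG_n^Q$ is the law of $\GG_{\PP_n}$.

Let $\GG_n^\bullet$ be any of these bootstrap processes. We call it \emph{consistent} if
\[
\EE\, d\big(\L(\GG_n^\bullet\mid\X),\L(\GG_n)\big)\to0 .
\]
We call it \emph{stable} if two independent samples produce asymptotically the same bootstrap law:
\[
\EE\, d\big(\L(\GG_n^\bullet\mid\X),\L(\GG_n^\bullet\mid\X')\big)\to0 .
\]

\medskip
{\sc Assumptions.} Throughout, $P$ and $\F$ are fixed, and:
\begin{itemize}
\item[(C1)] $\F$ is a countable class of measurable functions.
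\item[(C2)] The envelope $F=\sup_{f\in\F}|f|$ satisfies $PF^2<\infty$.
\end{itemize}

{\sc Remark.} Condition (C1) and the restriction to finitely many coordinates only serve to avoid outer expectations. For tight laws, all Lipschitz $h$ may be admitted without changing $W$ or $d$. Indeed, given a compact set $K\ni0$ and $\eps>0$, choose a finite $\F_0\subset\F$ with $\|x-y\|\le\|x-y\|_{\F_0}+\eps$ on $K$. Then $\inf_{y\in K}\{h(y)+\|x-y\|_{\F_0}\}$ is admissible and lies within $\eps$ of $h$ on $K$. For arbitrary laws, $d$ is at most the usual bounded Lipschitz distance, so our necessary conditions apply to that distance too.

\begin{thm}\label{main}
Under (C1) and (C2), the following statements are equivalent.
\begin{itemize}
\item[(a)] Efron's bootstrap is consistent.
\item[(b)] Efron's bootstrap is stable.
\item[(c)] $\EE\,d\big(\L(\GG_{\PP_n}\mid\X),\L(\GG_{\PP_n'}\mid\X')\big)\to0$.
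\item[(d)] The Rademacher multiplier bootstrap is stable.
\item[(e)] The multiplier bootstrap is consistent for every $Q$ with mean $0$, variance $1$ and a finite moment of some order $p>4$.
\end{itemize}
If they hold, then they also hold with $W$ in place of $d$.
\end{thm}

We call $\F$ \emph{$P$-bootstrappable} when these conditions are met.

\begin{cor}\label{cor}
Let $\F$ be $P$-bootstrappable.
\begin{itemize}
\item[(i)] There are nonrandom, finitely supported probability measures $\mu_n$ with $W(\GG_n,\GG_{\mu_n})\to0$.
\item[(ii)] Let $c_n^*$ be the conditional $(1-\alpha)$-quantile of $\|\GG_n^*\|$. Then, for every $\eps>0$,
\[
\liminf_{n\to\infty}\PP\{\|\GG_n\|\le c_n^*+\eps\}\ge1-\alpha .
\]
\end{itemize}
\end{cor}

{\sc Remark.} Condition (c) involves only two finite-dimensional Gaussian laws, and condition (b) does not involve the unknown law of $\GG_n$. The implication from (b) to (a) says that the bootstrap cannot be reproducible and wrong. In principle, its failure can therefore be detected by applying it to the two halves of a sample.

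\medskip
{\sc Remark.} The proof uses each hypothesis at all sample sizes. It does not cover classes that change with $n$.

\section{The Donsker property}

Let $\rho(f,g)^2=\Var_P(f-g)$. The class $\F$ is $P$-pregaussian if $\GG_P$ has a version with bounded, $\rho$-uniformly continuous paths. Pregaussianity is necessary for the Donsker property, but it is well known not to be sufficient. Our second result says that consistency of the bootstrap is exactly what is missing.

\begin{thm}\label{donsker}
Under (C1) and (C2), the class $\F$ is $P$-Donsker if and only if it is both $P$-pregaussian and $P$-bootstrappable.
\end{thm}

Thus a bootstrappable class can fail to be Donsker only when there is no Gaussian process to converge to. Combined with Theorem \ref{main}, this also sharpens the converse half of the theorem of Gin\'e and Zinn. For a pregaussian class, stability of the bootstrap already implies the central limit theorem.

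\section{Applications}

\subsection{The total variation distance}

Let $P$ be a law on the positive integers, labeled so that its probabilities satisfy $p_1\ge p_2\ge\cdots$. Let $\F$ consist of the indicators of finite sets, so that $\|\PP_n-P\|$ is the total variation distance. By the Borisov--Durst theorem (see Dudley, 2014), $\F$ is Donsker if and only if $\sum_j\sqrt{p_j}<\infty$.

\begin{prop}\label{tv}
This class is $P$-bootstrappable if and only if $j^2p_j\to0$.
\end{prop}

For instance, if $p_j$ is proportional to $\{j\log(j+1)\}^{-2}$, then the bootstrap is consistent although $\F$ is not Donsker. If $p_j$ is proportional to $j^{-2}$, it is inconsistent.

\subsection{The Wasserstein distance}

Let $P$ be a law on $\RR$. Let $\F$ be a countable set of $1$-Lipschitz functions vanishing at $0$ that is dense among all such functions for locally uniform convergence. Then $\|\PP_n-P\|$ is the Wasserstein distance of order one. The central limit theorem holds if and only if $\int_0^\infty\PP\{|X_1|>x\}^{1/2}dx<\infty$ (del Barrio et al., 1999). This is strictly stronger than a finite variance.

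\begin{prop}\label{wass}
This class is $P$-bootstrappable whenever $\EE[X_1^2]<\infty$.
\end{prop}

\subsection{Gaussian approximation is not sufficient}

In view of Corollary \ref{cor}(i) and Mammen's theorem, one might hope to replace (c) by asymptotic Gaussianity of $\GG_n$. This is not possible.

\begin{prop}\label{counter}
There are $P$ and $\F$ satisfying (C1) and (C2), and finite-dimensional centered Gaussian processes $\Gamma_n$ with $W(\GG_n,\Gamma_n)\to0$, such that $\F$ is not $P$-bootstrappable.
\end{prop}

\section{Proofs}

Put $\xi_i=\delta_{X_i}-P\in\ell^\infty(\F)$ and $\sigma^2=\EE\|\xi_1\|^2<\infty$. The letters $c,C$ denote positive constants that may change from line to line. For an integrable law $Q$ on $\RR$, let
\[
T_n^Q=\sum_{i=1}^nw_i\xi_i ,
\]
where the $w_i$ are independent with law $Q$, and independent of $\X$. Let $(Z_t^Q)_{t\ge0}$ be a compound Poisson process with rate one and jumps distributed as $w_1\xi_1$. \emph{Whenever terms $Z_t^Q$ occur in a sum, they are independent of each other, of $\X$ and of all weights.} With this convention, $Z_s^Q+Z_t^Q$ has the law of $Z^Q_{s+t}$.

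We define
\[
\Delta(U,V)=\EE\,W\big(\L(U\mid\X),\L(V\mid\X)\big),
\]
and write $U_n\approx V_n$ if $\Delta(U_n,V_n)=o(\sqrt n)$. The following properties are immediate from the definition and will be used without comment.
\begin{itemize}
\item $\Delta$ is homogeneous and satisfies the triangle inequality.
\item $W(U,V)\le\Delta(U,V)\le\EE\|U-V\|$.
\item Conditioning on a larger $\sigma$-field than that of $\X$ can only increase $\Delta$.
\item $\Delta(U_1+U_2,V_1+V_2)\le\Delta(U_1,V_1)+\Delta(U_2,V_2)$, provided that the two summands on each side are conditionally independent given $\X$.
\end{itemize}
A supremum of $|x(f)|$ over a subclass of $\F$ is a monotone limit of admissible functionals, so it may be used as a test functional in $W$.

\subsection{\sc Proof of preliminary results}

Each bootstrap process has the form
\[
\sqrt n\,\GG_n^\bullet=\sum_{i=1}^nv_{ni}\xi_i .
\]
For Efron's bootstrap, $v_{ni}+1$ is the number of times that the index $i$ is drawn. For a multiplier bootstrap with mean $0$ and variance $1$, $v_{ni}=w_i-n^{-1}\sum_jw_j$. In both cases $\EE[v_{ni}]=0$, $\EE[v_{ni}^2]\le1$ and $\liminf_n\EE[v_{n1}^+]>0$.

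\begin{lemma}\label{upgrade}
If $\GG_n^\bullet$ is stable, then $W_n:=W\big(\L(\GG_n^\bullet\mid\X),\L(\GG_n^\bullet\mid\X')\big)$ satisfies $\EE[W_n]\to0$.
\end{lemma}

\begin{proof}
Suppose first that $\Var h(U)\le s^2$ and $\Var h(V)\le s^2$ for all admissible $h$. Fix $h$ with $m:=\EE h(U)-\EE h(V)\ge0$, and fix $L\ge1$. Let $\phi$ be the truncation of $h-\EE h(V)$ to $[-L,L]$. The inequality $(y-L)^+\le y^2/(4L)$ gives
\[
\EE\phi(V)\le\frac{s^2}{4L},\qquad \EE\phi(U)\ge\min(m,L/2)-\frac{s^2}{2L}.
\]
Since $\phi/L$ is admissible for $d$, we obtain
\begin{equation}\label{trunc}
\min\{W(U,V),L/2\}\le L\,d(\L(U),\L(V))+s^2/L .
\end{equation}
We apply the Efron--Stein inequality to the bootstrap draws or to the multipliers. It bounds the conditional variance of $h(\GG_n^\bullet)$ by $4n^{-1}\sum_i\|\xi_i\|^2$, which has mean $4\sigma^2$. Stability and (\ref{trunc}) then give $\limsup_n\EE\min(W_n,1/2)\le8\sigma^2/L$ for every $L\ge1$. Hence $W_n\to0$ in probability.

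Replacing one $\xi_i$ by a copy $\tilde\xi_i$ changes $W_n$ by at most $\|\xi_i-\tilde\xi_i\|/\sqrt n$. A second application of the Efron--Stein inequality yields $\Var W_n\le C\sigma^2$. A sequence with bounded variances that converges to zero in probability is bounded in $L^2$, and so it converges in $L^1$.
\end{proof}

\begin{lemma}\label{gc}
If $\GG_n^\bullet$ is stable, then
\begin{equation}\label{GC}
a(m):=\EE\|\xi_1+\cdots+\xi_m\|=o(m).
\end{equation}
\end{lemma}

\begin{proof}
By subadditivity, $a(m)/m$ converges to $\ell=\inf_ma(m)/m$. Let $U_n=\sqrt n\,\GG_n^\bullet$ and fix an integer $k\ge1$. Let $A_n$ be the sum of $k$ copies of $U_n$ that share the same data and have independent weights. Let $B_n$ be the sum of $k$ independent copies of $U_n$, each built from its own fresh data. Lemma \ref{upgrade} gives $A_n\approx B_n$. Clearly $\EE\|A_n\|\le n\sigma\sqrt k$.

On the other hand, $B_n=\sum_{j\le kn}v_j\xi_j'$, with independent copies $\xi'_j$ of $\xi_1$ that are independent of the weights. Condition on the weights and let $J=\{j:v_j>0\}$. We apply Jensen's inequality twice, first to drop the terms outside $J$ and then to average over the permutations of $J$. This gives the lower bound
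\[
\frac{a(|J|)}{|J|}\sum_{j\in J}v_j\ \ge\ \ell\sum_jv_j^+
\]
for the conditional mean of $\|B_n\|$. Thus $\EE\|B_n\|\ge c\,\ell kn$ for large $n$, where $c$ does not depend on $k$. It follows that $c\,\ell k\le\sigma\sqrt k$ for all $k$, so $\ell=0$.
\end{proof}

Assume (\ref{GC}) for the rest of this subsection. Approximating $w_1$ in $L^1$ by simple random variables, we find that $\EE\|T_m^Q\|=o(m)$. Consequently
\[
z_Q(t):=\EE\|Z_t^Q\|\le Ct\qquad\text{and}\qquad z_Q(t)=o(t).
\]
Each of these functions is bounded by $\eps t+C_\eps$, for every $\eps>0$. Hence \emph{changing the number of summands, or the time parameter, by an independent random amount of expected size $O(\sqrt n)$ costs only $o(\sqrt n)$ in expected norm.} In particular, $W(T_n^Q,Z_n^Q)=o(\sqrt n)$.

We say that ${\rm H}(Q)$ holds if
\[
e_Q(n):=\Delta(T_n^Q,Z_n^Q)=o(\sqrt n).
\]
By the last observation, ${\rm H}(Q)$ holds as soon as $T_n^Q\approx V_n$ for some $V_n$ independent of $\X$. Let $\Pi$ be the centered Poisson law with variance one.

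\begin{lemma}\label{reduce}
Under (\ref{GC}), we have $\sqrt n\,\GG_n^*\approx T_n^\Pi$. Moreover, $\sqrt n\,\GG_n^Q\approx T_n^Q$ for every $Q$ with mean $0$ and variance $1$.
\end{lemma}

\begin{proof}
For multipliers, the expected norm of the difference is $\EE|\sum_iw_i|\,a(n)/n=o(\sqrt n)$.

For Efron's bootstrap, let $\xi_1^*,\xi_2^*,\ldots$ be uniform draws from $\xi_1,\ldots,\xi_n$, and let $N$ be an independent Poisson variable with mean $n$. Given $\X$, the sum $\sum_{j\le N}\xi_j^*-\sum_{i\le n}\xi_i$ has the law of $T_n^\Pi$. It differs from $\sqrt n\,\GG_n^*$ by $r=|N-n|$ draws. Given $r$, the expected number of repeated indices among these draws is at most $r^2/n$. The expected norm of the difference is therefore at most $\EE[a(r)]+\sigma\EE[r^2]/n=o(\sqrt n)$.
\end{proof}

The next two lemmas are the main tools. A \emph{$Q$-walk} with nonrandom step sizes $c_1,c_2,\ldots$ is a real sequence
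\[
v^{(k)}=v^{(k-1)}+c_kI_k\eta_k,\qquad k\ge1 .
\]
Here $v^{(0)}$ is integrable, $I_k\in\{0,1\}$, and $\eta_k$ has law $Q$ and is independent of $(v^{(0)},I_1,\eta_1,\ldots,I_{k-1},\eta_{k-1},I_k)$. We put $q_k=\PP\{I_k=1\}$. If $\sum_k|c_k|\sqrt{q_k}<\infty$, then the walk converges in $L^1$.

\begin{lemma}[Replacement]\label{walk}
Assume (\ref{GC}) and ${\rm H}(Q)$. There is a function $r$, with $r(t)\le C\sqrt t$ for all $t$ and $r(t)=o(\sqrt t)$ as $t\to\infty$, that has the following property. If a $Q$-walk with $\sum_k|c_k|\sqrt{q_k}<\infty$ has initial law $\alpha$ and limit law $\beta$, then
\begin{equation}\label{replace}
\Delta\Big(T_n^\beta,\ T_n^\alpha+\sum_kc_kZ^Q_{q_kn}\Big)\le\sum_k|c_k|\,r(q_kn)=o(\sqrt n).
\end{equation}
\end{lemma}

\begin{proof}
Let $r(t)$ be the supremum of $\EE[e_Q(B)]+\EE[z_Q(|B-t|)]$ over all binomial variables $B$ with mean $t$. Both $\EE\sqrt B$ and $\EE|B-t|$ are at most $\sqrt t$, so $r$ has the stated growth.

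Attach an independent copy of the walk to each observation, independently of $\X$. For $0\le k\le K$, let
\[
H_k=\sum_{i=1}^nv_i^{(k)}\xi_i+\sum_{k<l\le K}c_lZ^Q_{q_ln}.
\]
To compare $H_k$ with $H_{k-1}$, condition on $\X$, on the first $k-1$ steps of all walks, and on $J=\{i\le n:I_{ik}=1\}$. The sum $\sum_iv_i^{(k-1)}\xi_i$ is then fixed, and the terms with $l>k$ are common to both sides. What remains is to compare
\[
c_k\sum_{i\in J}\eta_{ik}\xi_i\qquad\text{with}\qquad c_kZ^Q_{q_kn}.
\]
Since $J$ is independent of $\X$, the observations $(X_i)_{i\in J}$ form a sample of size $|J|$ from $P$, given $J$. Also, $|J|$ is binomial with mean $q_kn$. Passing through $c_kZ^Q_{|J|}$, we get
\[
\Delta(H_k,H_{k-1})\le|c_k|\Big\{\EE[e_Q(|J|)]+\EE\big[z_Q\big(\big||J|-q_kn\big|\big)\big]\Big\}\le|c_k|\,r(q_kn).
\]
Sum over $k$ and let $K\to\infty$ with $n$ fixed. The omitted terms have expected norm at most $Cn\sum_{k>K}|c_k|q_k$, which tends to zero. This proves the inequality in (\ref{replace}). Its right-hand side is $o(\sqrt n)$ by dominated convergence.
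\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
Let $0\le a<b$. If $T_n^\alpha+Z^Q_{an}\approx Z^Q_{bn}$, then $T_n^\alpha\approx Z^Q_{(b-a)n}$.
\end{lemma}

\begin{proof}
Put $c=b-a$, and let
\[
D(n)=\Delta(T_n^\alpha,Z^Q_{cn}),\qquad \delta(m)=\Delta(T_m^\alpha+Z^Q_{am},Z^Q_{bm}).
\]
Take $m=\lfloor cn/b\rfloor$, so that $am\le c(n-m)$. Split $T_n^\alpha$ into its first $n-m$ terms and its last $m$ terms. At a cost of $D(n-m)$, we replace the first part by
\[
Z^Q_{c(n-m)-am}+Z^Q_{am}.
\]
At a further cost of $\delta(m)$, we replace the sum of $Z^Q_{am}$ and the second part by $Z^Q_{bm}$. The result has the law of $Z^Q_{cn}$. Therefore
\[
D(n)\le D(n-m)+\delta(m).
\]
For large $n$ we have $n-m\le\{1-c/(2b)\}n$, so the recursion reaches a bounded argument after $O(\log n)$ steps. Since $\delta(m)\le\eps\sqrt m+C_\eps$, it follows that $D(n)\le C\eps\sqrt n+C_\eps\log n+C$. As $\eps$ is arbitrary, $D(n)=o(\sqrt n)$.
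\end{proof}

A walk with Poisson or Gaussian steps cannot turn the weight $0$ into a Rademacher weight. We show instead that two walks, one started at $0$ and one started from a lazy Rademacher law, can be stopped at the same law. Building a stopping rule from a prescribed occupation measure is a standard device; see Lov\'asz and Winkler (1995).

\begin{prop}\label{toRad}
Assume (\ref{GC}). If ${\rm H}(Q)$ holds for $Q=\Pi$ or for $Q=N(0,1)$, then ${\rm H}(R)$ holds.
\end{prop}

\begin{proof}
Let $\lambda$ be counting measure on $\ZZ$ in the Poisson case and Lebesgue measure in the Gaussian case. Consider
\[
\widehat u(t)=\widehat Q(t)\,\frac{\cos t-1}{\widehat Q(t)-1},
\]
where $\widehat Q$ is the characteristic function of $Q$. The singularity at $0$ is removable, with $\widehat u(0)=1$.

In the Poisson case, $|\widehat Q(t)|=e^{\cos t-1}<1$ for real $t\notin2\pi\ZZ$. Hence $\widehat u$ is periodic and analytic in a strip around the real axis. In the Gaussian case, $\widehat u$ is analytic for $|\operatorname{Im}t|\le1$ and has Gaussian decay in this strip. In both cases, a shift of contour shows that $\widehat u$ is the Fourier transform of a real signed measure $u$ such that, for some $\gamma>0$,
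\begin{equation}\label{u}
u*Q-u=(R-\delta_0)*Q,\qquad u(\RR)=1,\qquad |u|(dx)\le Ce^{-\gamma|x|}\lambda(dx).
\end{equation}

For $0<\theta<1$, let $V=\sum_{k\ge1}\theta^{k-1}Q^{*k}$, so that $V=Q+\theta V*Q$. For $k\ge2|x|$, the $\lambda$-density of $Q^{*k}$ at $x$ is at least $ck^{-1/2}e^{-Cx^2/k}$; in the Poisson case this is Stirling's formula. Take $k=\lceil L(1+|x|)\rceil$ with $L$ large, and then take $\theta$ close to $1$. This gives $V(dx)\ge ce^{-\gamma|x|}\lambda(dx)$. We can therefore fix $\kappa\in(0,1]$ with $\kappa|u|\le\theta V$. Set
\[
\beta=(1-\theta)V,\qquad V'=V-\kappa u,\qquad \alpha=(1-\kappa)\delta_0+\kappa R .
\]
Then $\beta$ is a probability measure and $\beta\le V'\le2V$. By (\ref{u}),
\begin{equation}\label{occupation}
V'=\alpha*Q+(V'-\beta)*Q .
\end{equation}

We now run two $Q$-walks, both with $c_k=1$. The first starts at $0$ and stops after each step with probability $1-\theta$. Its final law is $\beta$, and its expected number of steps is $b=1/(1-\theta)$.

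The second starts with law $\alpha$. After each step, if it is at $x$, it stops with probability
\[
s(x)=\frac{d\beta}{dV'}(x)\in\Big[\frac{1-\theta}2,\,1\Big].
\]
Let $M(A)$ be the expected number of its steps that land in $A$. Then $M$ is a finite measure that solves $M=\alpha*Q+\{(1-s)M\}*Q$. The right-hand side is a strict contraction in total variation, and $V'$ is a solution by (\ref{occupation}). Thus $M=V'$. The final law of the second walk is therefore $sV'=\beta$, and its expected number of steps is $V'(\RR)=b-\kappa$.

In both walks $q_k$ decays geometrically. Lemma \ref{walk} gives
\[
T_n^\alpha+Z^Q_{(b-\kappa)n}\approx T_n^\beta\approx Z^Q_{bn}.
\]
By Lemma \ref{cancel}, $T_n^\alpha\approx Z^Q_{\kappa n}$, so ${\rm H}(\alpha)$ holds. Finally, start at $0$ and take $\alpha$-steps until the first nonzero one. This walk has final law $R$ and $q_k=(1-\kappa)^{k-1}$. One more application of Lemma \ref{walk} gives $T_n^R\approx Z^\alpha_{n/\kappa}$, and hence ${\rm H}(R)$.
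\end{proof}

From now on we write $Z_t$ for $Z_t^R$.

\begin{lemma}\label{scale}
Assume (\ref{GC}) and ${\rm H}(R)$. For every integer $j\ge1$, the distance $W(2^{-j}Z_t,Z_{4^{-j}t})$ is at most $Cj2^{-j}\sqrt t$ for all $t$, and it is $o(\sqrt t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Taking two Rademacher steps from $0$, we get $T_n^{R*R}\approx Z_{2n}$. Unconditionally, $T_n^{R*R}$ has the law of $2T_B^R$, where $B$ is an independent binomial variable with parameters $n$ and $1/2$. This law is within $o(\sqrt n)$ of that of $2Z_{n/2}$. Hence $s(t):=W(2Z_t,Z_{4t})$ is $o(\sqrt t)$, first for $2t\in\ZZ$ and then, by rounding, for all $t$. Also $s(t)\le Ct$, so $s(t)\le C\sqrt t$ for all $t$. Both claims now follow from
\[
W(2^{-j}Z_t,Z_{4^{-j}t})\le\sum_{i=1}^j2^{-(j-i+1)}s(4^{-i}t).\qedhere
\]
\end{proof}

\begin{prop}\label{fromRad}
Assume (\ref{GC}) and ${\rm H}(R)$. Then $T_n^Q\approx Z_n$ for every $Q$ as in Theorem \ref{main}(e).
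\end{prop}

\begin{proof}
Let $Q_j$ be the law obtained from $Q$ by unbiased random rounding to one of the two neighboring points of $2^{-j}\ZZ$. Let $q_j$ be the mass that $Q_j$ gives to the odd multiples of $2^{-j}$. Moving each of these points by $\pm2^{-j}$, with equal probabilities, turns $Q_j$ into $Q_{j-1}$. Thus a Rademacher walk with step sizes $2^{-J},\ldots,2^{-1}$ leads from $Q_J$ to $Q_0$. It also follows that $Q_0$ has variance $1+a$, where $a=\sum_{j\ge1}4^{-j}q_j$.

Apply the inequality in (\ref{replace}) to this walk, and let $J\to\infty$ with $n$ fixed. Since $\Delta(T_n^{Q_J},T_n^Q)\le2^{-J}n\sigma$, we obtain
\[
T_n^{Q_0}\approx T_n^Q+\sum_{j\ge1}2^{-j}Z_{q_jn}\approx T_n^Q+Z_{an}.
\]
The second relation follows from Lemma \ref{scale} and dominated convergence.

The law $Q_0$ is centered, is supported by $\ZZ$, and has a finite moment of order $p>4$. By Proposition \ref{sko}, it is the law of a simple random walk stopped at a time $\tau$ with $\EE[\tau]=1+a$ and $\PP\{\tau\ge k\}\le Ck^{-p/2}$. The square roots of these probabilities are summable, so Lemma \ref{walk} gives $T_n^{Q_0}\approx Z_{(1+a)n}$. We have shown that $T_n^Q+Z_{an}\approx Z_{(1+a)n}$, and Lemma \ref{cancel} completes the proof.
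\end{proof}

It remains to relate $Z_n$ to the empirical process itself.

\begin{prop}\label{truth}
Assume (\ref{GC}) and ${\rm H}(R)$. Then $W(\sqrt n\,\GG_n,Z_n)=o(\sqrt n)$.
\end{prop}

\begin{proof}
Let $Y_t$ be the compound Poisson process with rate one and jumps distributed as $\xi_1$, and put $D(t)=W(Y_t,Z_t)$. By (\ref{GC}), we have $D(t)=o(t)$ and $W(Y_n,\sqrt n\,\GG_n)=o(\sqrt n)$. It suffices to prove that $D(t)=o(\sqrt t)$.

Let $N$ be a Poisson variable with mean $2t$, and let $\eps_i$ be Rademacher signs, all independent of each other and of $\X$. By thinning, $Y_t$ has the law of
\[
\sum_{i\le N}\frac{1+\eps_i}2\,\xi_i=\frac12\sum_{i\le N}\xi_i+\frac12T_N^R .
\]
Conditioning on $N$ and $\X$, we find, with independent summands,
\[
W\big(Y_t,\tfrac12Y_{2t}+\tfrac12Z_{2t}\big)\le\tfrac12\EE[e_R(N)]+\tfrac12\EE[z_R(|N-2t|)]=o(\sqrt t).
\]
Replacing $Y_{2t}$ by an independent copy of $Z_{2t}$ costs $D(2t)/2$. By Lemma \ref{scale}, each of the two terms $\frac12Z_{2t}$ is within $o(\sqrt t)$ of $Z_{t/2}$. Thus
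\[
D(t)\le\tfrac12D(2t)+\omega(t),\qquad\text{with }\omega(t)=o(\sqrt t).
\]
We iterate this inequality. Since $2^{-J}D(2^Jt)\to0$ as $J\to\infty$, we conclude that $D(t)\le\sum_{j\ge0}2^{-j}\omega(2^jt)=o(\sqrt t)$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main}}

Consistency implies stability, by the triangle inequality. Hence (a) implies (b), and (e) implies both (c) and (d).

Suppose that one of (b), (c), (d) holds. Lemma \ref{gc} gives (\ref{GC}). By Lemmas \ref{upgrade} and \ref{reduce}, we obtain ${\rm H}(Q)$ for $Q=\Pi$, $Q=N(0,1)$ or $Q=R$, respectively. By Proposition \ref{toRad}, ${\rm H}(R)$ holds in all three cases. Propositions \ref{fromRad} and \ref{truth} now show that
\[
\EE\,W\big(\L(T_n^Q\mid\X),\L(\sqrt n\,\GG_n)\big)=o(\sqrt n)
\]
for every $Q$ as in (e), and in particular for $Q=\Pi$. By Lemma \ref{reduce}, statements (a) and (e) hold for the distance $W$. Since $d\le W$, the proof is complete. \qed

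\subsection{\sc Proof of Corollary \ref{cor}}

Statement (e) with Gaussian multipliers gives $\EE\,W\big(\L(\GG_{\PP_n}\mid\X),\L(\GG_n)\big)\to0$. For (i), let $\mu_n$ be a realization of $\PP_n$ for which this distance does not exceed its mean.

For (ii), test with the functionals $g(\|\cdot\|)$, where $g$ is Lipschitz. This shows that the L\'evy distance between $\L(\|\GG_n^*\|\mid\X)$ and $\L(\|\GG_n\|)$ tends to zero in probability. Hence, for every small $\eta>0$, with probability tending to one, $c_n^*+\eps$ is at least the $(1-\alpha-\eta)$-quantile of $\|\GG_n\|$. \qed

\subsection{\sc Proof of Theorem \ref{donsker}}

A Donsker class is pregaussian by definition, and it is bootstrappable by the theorem of Gin\'e and Zinn (1990). Conversely, assume both properties. Then ${\rm H}(R)$ holds, $(\F,\rho)$ is totally bounded, and
\[
\gamma(\delta):=\EE\sup_{\rho(f,g)<\delta}|\GG_P(f)-\GG_P(g)|\to0\qquad\text{as }\delta\to0 .
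\]
Fix a finite $\F_0\subset\F$, and let $\T=\{f-g:\ f,g\in\F_0,\ \rho(f,g)<\delta\}$. This set is symmetric and contains $0$. We write $T=T_n^R$ and extend all processes linearly.

By Proposition \ref{kant}, applied conditionally on $\X$, we can construct a vector $V$ whose conditional law given $\X$ is that of $Z_n$ restricted to $\F_0$, and such that $\EE\|T-V\|_{\F_0}\le e_R(n)$. Thus $V$ is independent of $\X$. Let $\hat t$ be the first maximizer of $V$ over $\T$. Then
\begin{equation}\label{argmax}
\EE\max_{t\in\T}T(t)\le\EE[T(\hat t)]+4e_R(n),
\end{equation}
and \emph{$\hat t$ is independent of the data}. This independence allows us to chain with respect to $\rho$ instead of the empirical metric.

Take the maps $\pi_k$ of Theorem \ref{mm} for the process $\GG_P$ on $\T$, and put $l_k(t)=\pi_k(t)-\pi_{k-1}(t)$ for $k\ge1$. The link $l_k$ takes at most $2^{2^{k+1}}$ values, and
\[
\max_{t\in\T}\sum_{k\ge1}2^{k/2}\{\Var_Pl_k(t)\}^{1/2}\le C\gamma(\delta).
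\]
Let $|l|_n^2=\sum_{i\le n}\{l(X_i)-Pl\}^2$ and, with the convention $0/0=0$,
\[
\zeta=\sup_{k\ge1}\max_{t\in\T}\frac{|T(l_k(t))|}{2^{k/2}|l_k(t)|_n}.
\]
Conditionally on $\X$, Hoeffding's inequality gives
\[
\PP\{\zeta>x\}\le2\sum_{k\ge1}2^{2^{k+1}}\exp(-x^22^{k-1}),
\]
so that $\EE[\zeta^2]\le C$. Moreover, $T(\hat t)\le\zeta\sum_k2^{k/2}|l_k(\hat t)|_n$. Because $\hat t$ is independent of $\X$, the conditional mean of $|l_k(\hat t)|_n^2$ given $\hat t=t$ equals $n\Var_Pl_k(t)$. We apply the Cauchy--Schwarz inequality, and then Minkowski's inequality conditionally on $\hat t$, to obtain
\[
\EE[T(\hat t)]\le C\sqrt n\,\gamma(\delta).
\]
Insert this bound into (\ref{argmax}), let $\F_0$ increase to $\F$, and use the symmetrization inequality. The result is
\[
\EE\sup_{\rho(f,g)<\delta}|\GG_n(f)-\GG_n(g)|\le C\gamma(\delta)+\frac{8e_R(n)}{\sqrt n}.
\]
Thus $\GG_n$ is asymptotically equicontinuous, and $\F$ is Donsker (van der Vaart and Wellner, 1996, Section 2.1.2). \qed

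\subsection{\sc Proof of Propositions \ref{tv} and \ref{wass}}

In both examples (\ref{GC}) holds, by dominated convergence applied to the individual probabilities or to the distribution function. By Theorem \ref{main} and Lemma \ref{reduce}, the class is bootstrappable if and only if
\begin{equation}\label{crit}
\EE\,W\big(\L(T\mid\X),\L(T'\mid\X')\big)=o(\sqrt n).
\end{equation}
Here $T=\nu-\nu(\RR)P$ with $\nu=\sum_{i\le n}\eps_i\delta_{X_i}$, and $T'$ and $\nu'$ are built from $\X'$ in the same way.

We use two elementary estimates. Put $\psi(x)=\min(x,x^{1/4})$. Let $N$ and $N'$ be independent binomial variables with parameters $n$ and $q$, and let $S$ be an independent simple random walk. Then
\begin{equation}\label{srw}
\EE|S_N-S_{N'}|\le\EE|N-N'|^{1/2}\le\psi(2nq).
\end{equation}
Next, let $q(\cdot)$ be a bounded nonnegative measurable function with $x^2q(x)\to0$ as $x\to\infty$. Then
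\begin{equation}\label{int}
\frac1{\sqrt n}\int_0^\infty\psi\big(2nq(x)\big)\,dx=\int_0^\infty\psi\big(2nq(\sqrt n\,y)\big)\,dy\to0,
\end{equation}
because the last integrand tends to zero and is dominated by the integrable function $\psi(C/y^2)$.

\medskip
{\it Sufficiency in Proposition \ref{tv}.} Given the sample, the $\nu\{j\}$ are independent simple random walks, evaluated at the cell counts. For each $j$, use the same walk for both samples. Since $\|T-T'\|\le2\sum_j|\nu\{j\}-\nu'\{j\}|$, the left-hand side of (\ref{crit}) is at most $2\sum_j\psi(2np_j)$, by (\ref{srw}). Now apply (\ref{int}) with $q(x)=p_{\lceil x\rceil}$.

\medskip
{\it Necessity in Proposition \ref{tv}.} We may assume that all $p_j$ are positive. Let $A$ be the set of values that do not occur among $X_1,\ldots,X_n$, and note that $\EE[P(A)]\to0$. Let $h(x)$ be the supremum of $|x(B)|$ over the finite sets $B\subset A$. Then
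\[
h(T)=|\nu(\RR)|P(A),\qquad h(T')\ge K/2-|\nu'(\RR)|P(A),
\]
where $K$ is the number of points of $A$ that occur exactly once among $X_1',\ldots,X_n'$. Therefore (\ref{crit}) implies
\[
\EE[K]=n\sum_jp_j(1-p_j)^{2n-1}=o(\sqrt n).
\]
By monotonicity, $\sum_jp_j(1-p_j)^m=o(m^{-1/2})$. Summing over $m<n$ gives $\sum_j\{1-(1-p_j)^n\}=o(\sqrt n)$. For $n=\lceil1/p_j\rceil$, each of the first $j$ terms is at least $1-1/e$. Hence $j=o(p_j^{-1/2})$.

\medskip
{\it Proposition \ref{wass}.} In each sample, list the positive observations in decreasing order, and give them signs from one sequence that is common to both samples. Do the same for the negative observations, listed in increasing order, and for the observations equal to zero, using two further independent sequences. For $x>0$, $\nu(x,\infty)$ and $\nu'(x,\infty)$ are then values of the same simple random walk at two independent binomial times. The same is true for the sets $(-\infty,-x)$. Integration by parts gives
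\[
\|T-T'\|\le\int_0^\infty\Big\{|(\nu-\nu')(x,\infty)|+|(\nu-\nu')(-\infty,-x)|\Big\}\,dx+|(\nu-\nu')(\RR)|\,\EE|X_1| .
\]
By (\ref{srw}), the last term has mean $O(n^{1/4})$. Since $x^2\PP\{|X_1|>x\}\to0$, the integral has mean $o(\sqrt n)$, by (\ref{srw}) and (\ref{int}). This proves (\ref{crit}). \qed

\subsection{\sc Proof of Proposition \ref{counter}}

Let $E$ be the $\ell_1$-sum of Euclidean spaces $E_k$ of dimension $d_k=2\cdot16^k$, $k\ge1$. Let $\F$ be a countable norming subset of the unit ball of $E^*$. All laws that occur below are tight, so we may test with arbitrary Lipschitz functionals on $E$.

Let $g_k\sim N(0,I/d_k)$ be independent vectors in $E_k$, and put $m_k=3\cdot4^{-k}$. Let $P$ be the law of the vector that equals $g_k/(k\sqrt{m_k})$ with probability $m_k$. This law is centered, and $\EE\|X_1\|^2=\sum_kk^{-2}<\infty$. If $N_k$ observations fall in $E_k$, then, given these counts, $\GG_n$ has the law of
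\[
\sum_k\frac1k\Big(\frac{N_k}{nm_k}\Big)^{1/2}g_k .
\]
Put $\Gamma_n=\sum_{k:\,nm_k\ge1}g_k/k$. For a binomial variable $N$ with mean $t$, we have $\EE|\sqrt{N/t}-1|\le t^{-1/2}$ and $\EE\sqrt{N/t}\le t^{1/2}$. Consequently
\[
W(\GG_n,\Gamma_n)\le\sum_k\frac1k\min\big\{(nm_k)^{1/2},(nm_k)^{-1/2}\big\}\to0 .
\]

The bootstrap process takes its values in the span $L$ of the observations. This span is a direct sum of subspaces of the $E_k$, each of dimension at most $n$. If $16^k\ge n$, then the expected distance from $g_k$ to such a subspace is at least $1/2$. With $h(x)=\operatorname{dist}(x,L)$, we therefore have $h(\GG_n^*)=0$, whereas
\[
\EE[h(\Gamma_n)\mid\X]\ge\frac12\sum_{k:\ 16^k\ge n,\ 4^k\le3n}\frac1k\ \to\ \frac{\log2}2 .
\]
Thus the bootstrap is not consistent for the distance $W$. By the last assertion of Theorem \ref{main}, $\F$ is not bootstrappable. \qed

\appendix
\section{Classical results}

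The Efron--Stein inequality is used in the following form (Steele, 1986). Let $Y$ be a square integrable function of independent variables, and let $Y^{(i)}$ be its value after the $i$th variable has been replaced by an independent copy. Then $\Var Y\le\frac12\sum_i\EE(Y-Y^{(i)})^2$.

\begin{prop}[Skorokhod embedding]\label{sko}
Let $\mu$ be a centered law on $\ZZ$ with a finite moment of order $p\ge2$, and let $S$ be a simple random walk started at $0$. There is a randomized stopping time $\tau$ such that $S_\tau$ has law $\mu$, $\EE[\tau]=\int x^2d\mu$ and $\EE[\tau^{p/2}]\le C_p\int|x|^pd\mu$.
\end{prop}

\begin{proof}
Write $\mu$ as a mixture of centered laws on at most two integers. Select a component at random, and stop the walk when it first reaches the support of that component. Given the component, the stopped walk is a bounded martingale with quadratic variation $\tau$. The two moment relations follow from Wald's identity and Burkholder's (1973) inequality.
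\end{proof}

\begin{prop}\label{kant}
For integrable laws $\mu$ and $\nu$ on a finite-dimensional normed space, $W(\mu,\nu)$ is the minimum of $\EE\|U-V\|$ over all couplings. A minimizing coupling can be chosen as a measurable function of $(\mu,\nu)$.
\end{prop}

\begin{proof}
See Theorem 5.10 and Corollary 5.22 of Villani (2009).
\end{proof}

\begin{thm}[Majorizing measures]\label{mm}
Let $(G_t)_{t\in\T}$ be a centered Gaussian process on a finite set, and let $t_0\in\T$. There are maps $\pi_k:\T\to\T$ such that $\pi_0\equiv t_0$, $\pi_k$ takes at most $2^{2^k}$ values, $\pi_k$ is the identity for large $k$, and
\[
\max_{t\in\T}\sum_{k\ge0}2^{k/2}\big\{\EE(G_t-G_{\pi_k(t)})^2\big\}^{1/2}\le C\,\EE\max_{t\in\T}G_t ,
\]
where $C$ is a universal constant.
\end{thm}

\begin{proof}
See Theorem 2.4.1 of Talagrand (2014).
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=1pt}
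\item Bickel, P.J. and Freedman, D.A. (1983). Bootstrapping regression models with many parameters. In {\it A Festschrift for Erich L. Lehmann}, 28--48. Wadsworth.
\item Burkholder, D.L. (1973). Distribution function inequalities for martingales. {\it Ann. Probab.} {\bf 1}, 19--42.
\item Cattaneo, M.D., Masini, R.P. and Underwood, W.G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2016). Empirical and multiplier bootstraps for suprema of empirical processes of increasing complexity, and related Gaussian couplings. {\it Stochastic Process. Appl.} {\bf 126}, 3632--3651.
\item del Barrio, E., Gin\'e, E. and Matr\'an, C. (1999). Central limit theorems for the Wasserstein distance between the empirical and the true distributions. {\it Ann. Probab.} {\bf 27}, 1009--1071.
\item Dudley, R.M. (2014). {\it Uniform Central Limit Theorems}, 2nd ed. Cambridge University Press.
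\item Efron, B. (1979). Bootstrap methods: another look at the jackknife. {\it Ann. Statist.} {\bf 7}, 1--26.
\item Gin\'e, E. and Zinn, J. (1990). Bootstrapping general empirical measures. {\it Ann. Probab.} {\bf 18}, 851--869.
\item Kojevnikov, D. (2026). On the conditional consistency of the bootstrap. arXiv:2611.02243.
\item Ledoux, M. and Talagrand, M. (1988). Un crit\`ere sur les petites boules dans le th\'eor\`eme limite central. {\it Probab. Theory Related Fields} {\bf 77}, 29--47.
\item Lin, Z. and Han, F. (2026). Generative bootstrap processes. arXiv:2609.13471.
\item Lov\'asz, L. and Winkler, P. (1995). Mixing of random walks and other diffusions on a graph. In {\it Surveys in Combinatorics, 1995}, 119--154. Cambridge University Press.
\item Mammen, E. (1992). Bootstrap, wild bootstrap, and asymptotic normality. {\it Probab. Theory Related Fields} {\bf 93}, 439--455.
\item Palm, N. and Nagler, T. (2025). Uniform central limit theorems for non-stationary processes via relative weak convergence. arXiv:2505.02197.
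\item Pr{\ae}stgaard, J. and Wellner, J.A. (1993). Exchangeably weighted bootstraps of the general empirical process. {\it Ann. Probab.} {\bf 21}, 2053--2086.
\item Radulovi\'c, D. (1998). Can we bootstrap even if CLT fails? {\it J. Theoret. Probab.} {\bf 11}, 813--830.
\item Radulovi\'c, D. (2012). A direct bootstrapping technique and its application to a novel goodness of fit test. {\it J. Multivariate Anal.} {\bf 107}, 181--199.
\item Steele, J.M. (1986). An Efron--Stein inequality for nonsymmetric statistics. {\it Ann. Statist.} {\bf 14}, 753--758.
\item Talagrand, M. (2014). {\it Upper and Lower Bounds for Stochastic Processes}. Springer.
\item van der Vaart, A.W. and Wellner, J.A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\item Villani, C. (2009). {\it Optimal Transport: Old and New}. Springer.
\end{list}

\end{document}
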